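\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\inprod}[2]{\langle #1,#2\rangle}
\newcommand{\sph}{S^{n-1}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\inj}[1]{\|#1\|_{\mathrm{inj}}}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\vr}{vrad}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\tr}{tr}

\title{How Many Nonnegative Polynomials Have Short Certificates?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Blekherman showed that in fixed degree and many variables very few nonnegative forms are sums of squares. We ask whether any other efficient certificate does better. We first bound the volume of the set of forms that are sums of subexponentially many functions from an arbitrary nonnegative family with few parameters. It follows that for almost every nonnegative form a solution of Hilbert's 17th problem has either $\exp(n^{\Omega(1)})$ squares or a complicated square. We then show that any tractable convex set of nonnegative forms whose volume radius exceeds that of the sums of squares by a power of $n$ would refute the tensor PCA conjecture. Under that conjecture, Blekherman's exponent is therefore optimal among all polynomial time convex relaxations. Finally, we prove that the best exponent attainable by arbitrary proofs of polynomial length equals the best exponent in a bound, with proofs of polynomial length, on the injective norm of a Gaussian tensor.
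\end{abstract}

\section{Introduction}

A sum of squares is the simplest proof that a real polynomial is nonnegative, and it can be found efficiently. Blekherman \cite{ble} measured how much is lost by relying on it. For forms of fixed degree $2k$ in $n$ variables, a base of the cone of nonnegative forms has volume radius of order $n^{-1/2}$, while a base of the cone of sums of squares has volume radius of order $n^{-k/2}$. Similar comparisons have since been made for multihomogeneous forms \cite{ergur} and for positive maps \cite{kmsz}.

These theorems concern one kind of certificate. They leave open whether the loss is the fault of squares or the price of efficiency:
\begin{center}
Does any efficient certificate apply to significantly more\\
nonnegative polynomials than sums of squares do?
\end{center}

The lower bounds in the literature treat particular models. Blekherman, Gouveia and Pfeiffer \cite{bgp} found quartics for which a multiplier in Hilbert's 17th problem must have degree linear in $n$. Hopkins et al.\ \cite{hkprss} proved that the sum of squares hierarchy is weak on random polynomials. Lower bounds for general semidefinite formulations were obtained by Lee, Raghavendra and Steurer \cite{lrs}; see \cite{ghr,indep} for recent progress. The complexity of approximating convex bodies is surveyed in \cite{bv}.

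We give three answers, for increasingly general notions of efficiency.

The first concerns identities that write a form as a sum of nonnegative functions. The summands need not be polynomials, and they may be chosen after seeing the form. Together they may contain far more parameters than the form has coefficients. We show that the volume is nevertheless governed by the number of parameters in a \emph{single} summand, and depends only polylogarithmically on the number of summands.

The second concerns every convex set of nonnegative forms over which one can optimize efficiently, however it is described. We turn such a set into an algorithm that bounds the norm of a random tensor, with accuracy determined by the volume of the set. The third answer drops convexity and allows arbitrary proofs of polynomial length. In that setting the connection with random tensors is an equivalence.

The difficulty in the last two results is that volume radius is a very weak measure of size. In dimension $D$, a set with half the volume radius of the base of nonnegative forms contains only a $2^{-D}$ fraction of that base. A method that works on such a set need not work on a random input. We use rotations and convex combinations to show that it can be made to.

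All three theorems are unconditional. The conclusion that no polynomial time convex relaxation improves on the exponent $k/2$ rests on a standard conjecture of average-case complexity. Some such hypothesis is needed, since if $\mathrm{P}=\mathrm{NP}$ then the cone of nonnegative forms is itself tractable.

\section{Main Theorems}

We use the notation of \cite{ble}. Throughout, $k\geq 2$ is fixed, $n$ is sufficiently large, and $c$ denotes positive constants that depend only on $k$ and may change from line to line.

Let $P_{n,2k}$ be the space of real forms of degree $2k$ in $n$ variables. We identify a form with its restriction to $\sph$, so that $1$ stands for $(x_1^2+\dots+x_n^2)^k$. Inner products and $L^p$ norms of functions are taken with respect to the uniform probability measure $\sigma$. Let $M\subset P_{n,2k}$ be the subspace of forms of integral zero. Its dimension $D$ is of order $n^{2k}$, and $B_M$ denotes its unit ball. Put
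\[
\widetilde C=\{f\in M \mid 1+f\geq 0\},\qquad
\widetilde{Sq}=\{f\in M\mid 1+f \text{ is a sum of squares}\}.
\]
The \emph{volume radius} of $K\subset M$ is
\[
\vr K=\left(\frac{\Vol K}{\Vol B_M}\right)^{1/D}.
\]
The estimates in the published version of \cite{ble} say that
\begin{equation}\label{ble}
\vr\widetilde C\asymp n^{-1/2},\qquad \vr\widetilde{Sq}\asymp n^{-k/2}.
\end{equation}

Let $\mathcal A$ be a family of nonnegative Borel functions on $\sph$ that is closed under multiplication by positive numbers. Its \emph{pseudo-dimension} is the largest $t$ for which there are points $x_1,\dots,x_t$ and numbers $y_1,\dots,y_t$ such that every subset of $\{1,\dots,t\}$ has the form $\{i\mid a(x_i)>y_i\}$ with $a\in\mathcal A$. For algebraic families it is essentially bounded by the number of parameters; see Lemma \ref{pdim}. Let $K(\mathcal A,m)$ be the closed convex hull of the set of all $f\in M$ such that $1+f$ agrees almost everywhere with a sum of at most $m$ members of $\mathcal A$.

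\begin{theorem}\label{sums}
If $\mathcal A$ has pseudo-dimension at most $P$, where $P\geq1$, then
\[
\vr K(\mathcal A,m)\leq c\,(\log mn)^{k+1/2}\,\sqrt P\; n^{-k}.
\]
\end{theorem}

For squares of forms of degree $k$ one can take $P$ and $m$ of order $n^k$, which gives the upper bound for $\widetilde{Sq}$ in \eqref{ble} up to a logarithmic factor. The theorem applies equally to squares of rational functions. Below, a \emph{circuit} has variables and real constants as inputs, and binary sums and products as its other nodes. Its formal degree is computed by giving every input degree one.

\begin{cor}\label{h17}
Fix $0<\varepsilon\leq1$. For all $f\in\widetilde C$ outside a set of volume at most $2^{-D}\Vol\widetilde C$, every representation
\[
1+f=\sum_{j=1}^m\left(\frac{p_j}{q_j}\right)^2
\]
of the form $1+f$ by real polynomials $p_j,q_j$ has the following properties.
\begin{enumerate}
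\item[(a)] If all $q_j$ have degree at most $k-2$, then $m\geq\exp(c\,n^{1/(2k+1)})$.
\item[(b)] If all $p_j$ and $q_j$ are computed by circuits with at most $n^{2k-1-\varepsilon}$ nodes and formal degree at most $2^{n^{\varepsilon/2}}$, then $m\geq\exp(c\,n^{\varepsilon/(4k+2)})$.
\end{enumerate}
\end{cor}

Counting parameters would give only polynomial lower bounds on $m$. Representations as in (b) do exist for almost all $f$, as we explain in Section \ref{remarks}.

We turn to general convex relaxations. A sequence of compact convex sets $K_n\subset\widetilde C$ is \emph{tractable in time $T(n)$} if there is an algorithm with the following property. Given a rational $u\in B_M$ of polynomial bit length, it returns in time $T(n)$ a rational $z\in M$ with
\[
\operatorname{dist}(z,K_n)\leq \frac1D,\qquad
\inprod uz\geq\max_{f\in K_n}\inprod uf-\frac1D.
\]
By \cite{gls}, a weak separation algorithm for $K_n$ yields such an algorithm with polynomial overhead. So does a weak membership algorithm, if $K_n$ contains a known ball of radius $2^{-n^{O(1)}}$. The sets $\widetilde{Sq}$ are tractable in polynomial time, because optimizing over them is an eigenvalue problem.

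For a tensor $Y\in(\R^\nu)^{\otimes2k}$ let
\[
\inj Y=\max_{|u_1|=\dots=|u_{2k}|=1}\inprod{Y}{u_1\otimes\dots\otimes u_{2k}}.
\]
Let $W$ be the tensor with independent standard Gaussian entries. Let $\widehat W$ be obtained from it by rounding each entry to the nearest multiple of $\nu^{-4k}$. Typically $\inj W$ is of order $\nu^{1/2}$, while flattening $W$ to a square matrix certifies a bound of order $\nu^{k/2}$.

\begin{theorem}\label{convex}
Let $0<\alpha\leq k$ be rational. Suppose that $K_n\subset\widetilde C$ are tractable in time $T(n)$ and that $\vr K_n\geq n^{-\alpha}$ for all large $n$. Then there is a randomized algorithm, running in time $n^{O(1)}T(n)$ with $n=2k\nu$, that accepts $\widehat W$ with probability $1-o(1)$ and accepts a tensor $Y$ only if
\[
\inj Y\leq 6(2k)^k\,n^{\alpha}\log^2n.
\]
\end{theorem}

The \emph{tensor PCA problem} \cite{mr} is to distinguish, with error probability $o(1)$, between $W$ and $W+\lambda u^{\otimes2k}$, where $u$ is an independent uniformly random unit vector. The \emph{tensor PCA conjecture} states that for $0\leq\delta<1$ and $\varepsilon>0$ this cannot be done in time $\nu^{O(1)}\exp(O(\nu^\delta))$ when
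\[
\lambda=\nu^{k/2-\delta(k-1)/2-\varepsilon}.
\]
See \cite{kwb,wem} for the conjectured trade-off and the evidence for it, and \cite{bb,bh} for reductions from other problems.

\begin{cor}\label{optimal}
Assume the tensor PCA conjecture for some $0\leq\delta<1$, and let $\varepsilon>0$. Then no sequence $K_n\subset\widetilde C$ that is tractable in time $n^{O(1)}\exp(O(n^\delta))$ satisfies
\[
\vr K_n\geq n^{\delta(k-1)/2+\varepsilon}\,\vr\widetilde{Sq}
\]
for all large $n$. In particular, for $\delta=0$, no polynomial time convex relaxation exceeds the sums of squares in volume radius by a factor $n^\varepsilon$.
\end{cor}

Finally we allow arbitrary proofs. A \emph{proof system for nonnegativity} is a polynomial time algorithm that reads a rational form and a string, and accepts only if the form is nonnegative. Given such a system and a polynomial bound on the length of its input, let $S_n$ be the finite set of $f\in M$ for which $1+f$ is accepted with some string, within that bound. We measure $S_n$ by its convex hull, since proofs can be added together. Let $\alpha_k$ be the infimum of the numbers $\alpha$ such that, for some system and some length bound,
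\[
\vr(\conv S_n)\geq n^{-\alpha}\quad\text{for all large } n.
\]
A \emph{proof system for the injective norm} is a polynomial time algorithm that reads a rational tensor $Y$, an integer $\Lambda\geq1$ and a string, and accepts only if $\inj Y\leq\Lambda$. Let $\beta_k$ be the infimum of the numbers $\beta$ such that some such system, with probability $1-o(1)$, accepts $(\widehat W,\lceil\nu^\beta\rceil)$ with some string of polynomial length.

\begin{theorem}\label{proofs}
For every $k\geq2$ we have $\alpha_k=\beta_k$.
\end{theorem}

Thus some proof system improves on Blekherman's exponent if and only if Gaussian tensors have short certificates that beat the spectral bound by a power of the dimension.

\section{Volumes of Short Sums}

This section contains the proofs of Theorem \ref{sums} and Corollary \ref{h17}. As in \cite{ble}, we bound volume by Urysohn's inequality \cite{pisier}: for a compact convex set $K$ in a Euclidean space,
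\begin{equation}\label{ury}
\vr K\leq\int h_K(\theta)\,d\mu(\theta),\qquad h_K(\theta)=\max_{f\in K}\inprod f\theta,
\end{equation}
where $\mu$ is the uniform probability measure on the unit sphere of that space. We will place $K(\mathcal A,m)$ in a small neighborhood of a polytope whose vertices are few and short.

For $x\in\sph$ let $e_x\in M$ represent evaluation at $x$. By rotation invariance $\|e_x\|_2$ does not depend on $x$, and integrating its square gives $\|e_x\|_2=\sqrt D$. The orthogonal projection onto $M$ extends to $L^1$ by the formula $\Pi a=\int a(x)e_x\,d\sigma(x)$. Hence
\begin{equation}\label{kernel}
\|\Pi a\|_2\leq\sqrt D\,\|a\|_1,\qquad \|f\|_\infty\leq\sqrt D\,\|f\|_2\quad(f\in M).
\end{equation}
Since $f=\Pi(1+f)$, it follows that
\begin{equation}\label{radius}
\|f\|_2\leq\sqrt D,\qquad \|f\|_\infty\leq D\qquad(f\in\widetilde C).
\end{equation}
For bounded densities the first estimate in \eqref{kernel} can be greatly improved. The following lemma is a spherical version of the familiar level-$d$ inequality.

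\begin{lemma}\label{level}
Let $B\geq e^2$. If $0\leq b\leq B$ almost everywhere and $\int b\,d\sigma=1$, then $\|\Pi b\|_2\leq e(\log B)^k$.
\end{lemma}

\begin{proof}
Let $p\in P_{n,2k}$ and $q\geq2$, and let $\gamma$ be the standard Gaussian measure on $\R^n$. Hypercontractivity \cite[Chapter 5]{janson} gives $\|p\|_{L^q(\gamma)}\leq(q-1)^k\|p\|_{L^2(\gamma)}$. By homogeneity, $\|p\|_{L^q(\gamma)}$ is the product of $\|p\|_q$ and the $L^q(\gamma)$ norm of $|x|^{2k}$. The latter increases with $q$, so $\|p\|_q\leq(q-1)^k\|p\|_2$.

For the conjugate exponent $q'$ we have $\|b\|_{q'}\leq B^{1/q}$. If $p\in M$ and $\|p\|_2=1$, then
\[
\inprod{\Pi b}{p}=\int bp\,d\sigma\leq B^{1/q}(q-1)^k.
\]
Take $q=\log B$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sums}]
Put $B=mD(D+1)$. Let $\mathcal B$ be the set of $b\in\mathcal A$ with $\int b\,d\sigma=1$ and $b\leq B$ almost everywhere.

Haussler \cite{haussler} proved that a class of $[0,1]$-valued functions of pseudo-dimension at most $P$ has no $\eta$-separated subset with more than $e(P+1)(2e/\eta)^P$ elements, in the $L^1$ norm of any probability measure. We apply this with $\eta=1/(BD)$ to the functions $\min(b,B)/B$, $b\in\mathcal B$. Truncating and rescaling do not increase the pseudo-dimension. We obtain a finite set $\mathcal N\subset\mathcal B$ such that every member of $\mathcal B$ is within $1/D$ of $\mathcal N$ in $L^1$, and
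\begin{equation}\label{net}
\log(|\mathcal N|+1)\leq cP\log mn.
\end{equation}
Let $Q=\conv(\{0\}\cup\Pi\mathcal N)$. We claim that
\begin{equation}\label{contain}
K(\mathcal A,m)\subset Q+2D^{-1/2}B_M.
\end{equation}

Suppose that $1+f=\sum_j a_j$ almost everywhere, with at most $m$ terms $a_j\in\mathcal A$. The numbers $w_j=\int a_j\,d\sigma$ are nonnegative and add up to $1$. The terms with $w_j<1/(mD)$ have total integral at most $1/D$. By \eqref{kernel}, the projection of their sum has norm at most $D^{-1/2}$.

Since all terms are nonnegative, \eqref{radius} shows that each of them is at most $D+1$ almost everywhere. Therefore $a_j/w_j\in\mathcal B$ whenever $w_j\geq1/(mD)$. For these terms $\Pi(a_j/w_j)$ is within $D^{-1/2}$ of $\Pi\mathcal N$. As $f=\sum_j\Pi a_j$, the form $f$ lies in the right side of \eqref{contain}. That side is closed and convex, so the claim follows.

By Lemma \ref{level}, the vertices of $Q$ have norm at most $R=e(\log B)^k$. Comparing even moments with those of a Gaussian gives
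\[
\int e^{t\inprod y\theta}\,d\mu(\theta)\leq e^{t^2\|y\|_2^2/(2D)}\qquad(y\in M).
\]
By Jensen's inequality, for every $t>0$,
\[
\int h_Q\,d\mu\leq\frac{\log(|\mathcal N|+1)}{t}+\frac{tR^2}{2D}.
\]
We optimize in $t$ and use \eqref{ury} and \eqref{contain} to get
\[
\vr K(\mathcal A,m)\leq R\sqrt{\frac{2\log(|\mathcal N|+1)}{D}}+\frac2{\sqrt D}.
\]
Together with \eqref{net} and $D\asymp n^{2k}$, this is the required bound.
\end{proof}

To apply the theorem we count sign patterns, following Goldberg and Jerrum \cite{gj}. We give $(p/q)^2$ the value $0$ wherever $q=0$.

\begin{lemma}\label{pdim}
Let $\mathcal A$ be a union of $J$ families of the form $\{(p_\theta/q_\theta)^2\mid\theta\in\R^s\}$. Suppose that for each $x$ the values $p_\theta(x)$ and $q_\theta(x)$ are polynomials in $\theta$ of degree at most $\Delta$, where $\Delta\geq1$. Then $\mathcal A$ has pseudo-dimension at most $2\log_2J+2s\log_2(64e\Delta)$.
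\end{lemma}

\begin{proof}
By Warren's theorem, in the form given in \cite{gj}, any $N\geq s$ polynomials of degree at most $d$ in $s$ variables take at most $(8edN/s)^s$ sign patterns in $\{-,0,+\}^N$. Whether $a(x_i)>y_i$ is determined by the signs of $q_\theta(x_i)$ and $p_\theta(x_i)^2-y_iq_\theta(x_i)^2$. So if all subsets of a set of $t\geq s$ pairs $(x_i,y_i)$ occur, then
\[
2^t\leq J(32e\Delta t/s)^s.
\]
Take logarithms and use $\log_2(t/s)\leq t/(2s)+1$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{h17}]
By Theorem \ref{sums} and \eqref{ble}, we have $\Vol K(\mathcal A,m)\leq4^{-D}\Vol\widetilde C$ as soon as
\begin{equation}\label{range}
(\log mn)^{2k+1}\leq c\,n^{2k-1}/P.
\end{equation}

In case (a), the function $p_j/q_j$ is $O(|x|^k)$ on its domain in $\R^n$. Restricting to a generic line through the origin shows that $\deg p_j\leq k+\deg q_j\leq2k-2$. We take the coefficients of numerator and denominator as parameters, and Lemma \ref{pdim} gives $P\leq cn^{2k-2}$.

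In case (b), let $s$ and $\Delta$ be the stated bounds on size and formal degree. Up to the values of the constants, there are at most $(sn)^{cs}$ pairs of circuits of this size. We take the constants as parameters, with one more for a scalar factor. Lemma \ref{pdim} gives
\[
P\leq cs\log(sn\Delta)\leq cn^{2k-1-\varepsilon/2}.
\]

In each case we take the largest $m$ allowed by \eqref{range}. The union of the two resulting sets $K(\mathcal A,m)$ serves as the exceptional set.
\end{proof}

\section{Volumes and Random Tensors}

Here we prove the geometric statement behind Theorems \ref{convex} and \ref{proofs}. Let $n=2k\nu$, and split $x\in\R^n$ into blocks $x^{(1)},\dots,x^{(2k)}\in\R^\nu$. To a tensor $Y$ we attach the form
\[
f_Y(x)=\inprod{Y}{x^{(1)}\otimes\dots\otimes x^{(2k)}}.
\]
It is multilinear, hence harmonic, and so it lies in $M$. The inequality of arithmetic and geometric means gives
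\begin{equation}\label{min}
\min_{\sph}f_Y=-(2k)^{-k}\inj Y.
\end{equation}

The group $O(n)$ acts orthogonally on $M$ and preserves $\widetilde C$. For a compact convex set $K\subset\widetilde C$, let $\overline K$ be its rotation average. This is the compact convex set with support function
\[
h_{\overline K}=\int_{O(n)}h_{UK}\,dU.
\]
It is contained in the convex hull of the sets $UK$.

\begin{theorem}\label{average}
Let $K\subset\widetilde C$ be compact and convex, with $\vr K\geq v\geq n^{-k}$. If $0\leq t\leq v/\log^2n$, then $tf_W\in\overline K$ with probability at least $1-c/\log n$.
\end{theorem}

We first record that $\overline K$ is close to an average of polynomially many rotations of $K$.

\begin{lemma}\label{sample}
Let $U_1,\dots,U_N$ be independent Haar distributed elements of $O(n)$, and put $K'=\frac1N\sum_iU_iK$. For $0<\eta\leq1$, the Hausdorff distance between $K'$ and $\overline K$ exceeds $\eta$ with probability at most
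\[
2\left(\frac{12\sqrt D}{\eta}\right)^{D}\exp\left(-\frac{N\eta^2}{8D}\right).
\]
\end{lemma}

\begin{proof}
The Hausdorff distance is the maximum of $|h_{K'}-h_{\overline K}|$ on the unit sphere of $M$. By \eqref{radius}, all the support functions involved are $\sqrt D$-Lipschitz and are bounded by $\sqrt D$ on this sphere. At any one point, Hoeffding's inequality bounds the probability of a deviation larger than $\eta/2$ by $2\exp(-N\eta^2/(8D))$. Take a union bound over a net of mesh $\eta/(4\sqrt D)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{average}]
By the Brunn--Minkowski inequality, every set $K'$ as in Lemma \ref{sample} has volume at least $\Vol K$. These sets approximate $\overline K$ arbitrarily well, so $\vr\overline K\geq v$.

The centroid of $\overline K$ is an invariant form of integral zero, so it is $0$. Milman and Pajor \cite{mp} proved that a convex body $A\subset\R^D$ with centroid $0$ satisfies $\Vol(A\cap-A)\geq2^{-D}\Vol A$. Hence $K_0=\overline K\cap-\overline K$ has volume radius at least $v/2$.

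Let $H\subset M$ be the space of harmonic forms of degree $2k$, and let $H^\perp$ be its orthogonal complement in $M$. Write $h=\dim H$. We have $D-h=\dim P_{n,2k-2}-1$, so $(D-h)/h=O(n^{-2})$. Put $L=K_0\cap H$. Since $K_0$ is symmetric, $L$ has the largest volume among the sections of $K_0$ parallel to $H$. The projection of $K_0$ to $H^\perp$ lies in the ball of radius $\sqrt D$. Thus
\[
(v/2)^D\Vol B_M\leq\Vol K_0\leq\Vol L\cdot D^{(D-h)/2}\Vol B_{H^\perp}.
\]
The ball $B_M$ contains $2^{-1/2}(B_H\times B_{H^\perp})$. It follows that the volume radius of $L$, computed in $H$, satisfies
\begin{equation}\label{section}
\vr L\geq\frac{v}{2\sqrt2}\left(\frac{v}{2\sqrt{2D}}\right)^{(D-h)/h}\geq\frac v3.
\end{equation}
The last step holds for large $n$ because $v\geq n^{-k}$.

Let $\|\cdot\|_L$ be the norm on $H$ with unit ball $L$, and let $G$ be a standard Gaussian vector in $H$. The $MM^*$ estimate of Figiel, Tomczak-Jaegermann and Pisier \cite[Chapters 2 and 3]{pisier} provides an invertible operator $A$ on $H$ with
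\begin{equation}\label{mm}
\E\|AG\|_L\cdot\E\,h_L\big((A^*)^{-1}G\big)\leq c\,h\log h.
\end{equation}
By polar decomposition and the rotation invariance of $G$, we may assume that $A$ is positive definite.

The functions $X\mapsto\E\|XG\|_L$ and $X\mapsto\E\,h_L(XG)$ are convex and positively homogeneous. They are invariant under conjugation by $O(n)$, because $L$ is invariant. Since $O(n)$ acts irreducibly on $H$, the average of the conjugates of a symmetric operator $X$ is $(\tr X/h)I$. Therefore
\[
\frac{\tr A}{h}\,\E\|G\|_L\leq\E\|AG\|_L,\qquad
\frac{\tr A^{-1}}{h}\,\E\,h_L(G)\leq\E\,h_L(A^{-1}G).
\]
As $\tr A\cdot\tr A^{-1}\geq h^2$, inequality \eqref{mm} also holds with $A=I$. By \eqref{ury} and \eqref{section} we have $\E\,h_L(G)\geq cv\sqrt h$. We conclude that
\begin{equation}\label{gauge}
\E\|G\|_L\leq c\,n^k\,\frac{\log n}{v}.
\end{equation}

The monomials occurring in $f_W$ belong to $H$ and are mutually orthogonal. Each has norm
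\begin{equation}\label{tau}
\tau=\big(n(n+2)\cdots(n+4k-2)\big)^{-1/2}\leq n^{-k}.
\end{equation}
So $f_W$ is distributed as $\tau G'$, where $G'$ is the orthogonal projection of $G$ to the span of these monomials. The vector $G-G'$ is centered and independent of $G'$, so Jensen's inequality gives $\E\|G'\|_L\leq\E\|G\|_L$. Now \eqref{gauge} yields $\E\|tf_W\|_L\leq c/\log n$. Since $L\subset\overline K$, Markov's inequality finishes the proof.
\end{proof}

\section{Volumes of Tractable Sets}

We now prove Theorem \ref{convex} and Corollary \ref{optimal}. The algorithm tries to approximate a multiple of $f_Y$ by an average of rotated points of $K_n$. The iteration it uses is Blackwell's approachability procedure \cite{blackwell}.

\begin{proof}[Proof of Theorem \ref{convex}]
Write $K=K_n$. Choose a rational $t$ between $n^{-\alpha}/(2\log^2n)$ and $n^{-\alpha}/\log^2n$, and on input $Y$ put $y=tf_Y$. Draw $N=D^5$ independent random orthogonal matrices and let $K'=\frac1N\sum_iU_iK$. Note that $K'\subset\widetilde C$.

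A linear functional is maximized over $K'$ by maximizing it over each summand. Thus, for any $s\in M$, with $N$ calls to the algorithm for $K$ we find $z\in M$ such that
\begin{equation}\label{oracle}
\operatorname{dist}(z,K')\leq\frac2D,\qquad
\inprod sz\geq h_{K'}(s)-\frac2D\|s\|_2.
\end{equation}
We have doubled the tolerance to absorb the errors from using rational approximations of the matrices $U_i$ and of the normalized directions. By \eqref{radius}, inverse polynomial precision is enough for this.

Starting from $s_0=0$, let $z_{j+1}$ satisfy \eqref{oracle} for $s=s_j$, and put
\[
s_{j+1}=s_j+y-z_{j+1}.
\]
After $J=D^4$ steps let $\bar z=\frac1J\sum_jz_j$. The algorithm accepts if $\|y-\bar z\|_2\leq D^{-1/2}$. Its running time is $n^{O(1)}T(n)$.

Suppose that it accepts. Then $y$ is within $D^{-1/2}+2/D$ of $\widetilde C$, and by \eqref{kernel} we have $y\geq-3$ on the sphere. By \eqref{min}, $\inj Y\leq3(2k)^k/t$. This gives the stated bound, whichever matrices were drawn.

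Now let $Y=\widehat W$. By Theorem \ref{average} and Lemma \ref{sample}, with probability $1-o(1)$ the form $tf_W$ lies in $\overline K$ and the Hausdorff distance from $\overline K$ to $K'$ is at most $1/D$. Rounding $W$ moves $tf_W$ by less than $1/D$, so on this event $\operatorname{dist}(y,K')\leq2/D$. Put $\eta=4/D$ and $R=3\sqrt D$. Then \eqref{oracle} and \eqref{radius} give
\[
\inprod{s_j}{y-z_{j+1}}\leq\eta\|s_j\|_2,\qquad\|y-z_{j+1}\|_2\leq R.
\]
Consequently
\[
\|s_{j+1}\|_2^2\leq\|s_j\|_2^2+2\eta\|s_j\|_2+R^2,
\]
and by induction $\|s_j\|_2\leq\eta j+R\sqrt j$. Hence
\[
\|y-\bar z\|_2=\frac{\|s_J\|_2}{J}\leq\frac4D+\frac3{D^{3/2}}\leq D^{-1/2},
\]
and the algorithm accepts.
\end{proof}

\begin{proof}[Proof of Corollary \ref{optimal}]
Suppose that such a sequence exists, and put $\kappa=k/2-\delta(k-1)/2$. By \eqref{ble} there is a rational $\alpha$ with $0<\alpha<\kappa$ and $\vr K_n\geq n^{-\alpha}$ for all large $n$. Let $\lambda=\nu^{(\alpha+\kappa)/2}$, and run the algorithm of Theorem \ref{convex} on the rounded input. It accepts $\widehat W$ with probability $1-o(1)$. On the other hand,
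\[
\inj{W+\lambda u^{\otimes2k}}\geq\lambda+\inprod{W}{u^{\otimes2k}},
\]
and the last term is a standard Gaussian variable. Rounding changes the norm by less than $1$. So the spiked tensor is rejected with probability $1-o(1)$, contrary to the conjecture.
\end{proof}

\section{Volumes of Provably Nonnegative Forms}

\begin{proof}[Proof of Theorem \ref{proofs}]
We first show that $\beta_k\leq\alpha_k$. Suppose that a proof system satisfies $\vr(\conv S_n)\geq n^{-\alpha}$ for all large $n$. The Euclidean norm of a tensor bounds its injective norm, so $\beta_k\leq k$, and we may assume that $\alpha\leq k$.

Let $n=2k\nu$ and $t=1/\lceil n^\alpha\log^2n\rceil$. Apply Theorem \ref{average} to $K=\conv S_n$. With probability $1-o(1)$, the form $tf_W$ lies in the convex hull of the rotations of $S_n$. By Carath\'eodory's theorem we then have an identity of forms
\[
1+tf_W=\sum_{i=0}^D\lambda_i\,(1+f_i)\circ U_i,
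\qquad f_i\in S_n,\quad U_i\in O(n),\quad\lambda_i\geq0.
\]

A proof for the pair $(Y,\Lambda)$ will consist of a rational $t>0$, rational forms $F_i$ with proofs of their nonnegativity, rational numbers $\lambda_i'\geq0$, and rational matrices $A_i$. The verifier checks the proofs and checks that $2(2k)^k/t\leq\Lambda$. It also checks that the absolute values of the coefficients of the form
\[
1+tf_Y-\sum_i\lambda_i'\,F_i\circ A_i
\]
add up to at most $1$.

The forms $F_i\circ A_i$ are nonnegative for arbitrary matrices $A_i$. So acceptance implies that $tf_Y\geq-2$ on the sphere, and \eqref{min} gives $\inj Y\leq\Lambda$. For $Y=\widehat W$ we take $F_i=1+f_i$, and approximate $\lambda_i$ and $U_i$ to polynomially many bits. This gives a proof of polynomial length for $\Lambda=\lceil\nu^\beta\rceil$, for every fixed $\beta>\alpha$. Hence $\beta_k\leq\alpha_k$.

For the converse, suppose that a proof system for the injective norm attains the exponent $\beta$. This time we take $\nu=n$. For a tensor $Y$ put $p_Y(x)=\inprod{Y}{x^{\otimes2k}}$. Then $\Pi p_Y=p_Y-\int p_Y\,d\sigma$, and so $\|\Pi p_Y\|_\infty\leq2\inj Y$.

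We accept a form $1+f$, with $f\in M$, when it comes with a pair $(Y,\Lambda)$ and a proof for this pair, provided that
\[
\left\|f-\frac{\Pi p_Y}{4\Lambda}\right\|_2^2\leq\frac1{4D}.
\]
This condition can be checked in rational arithmetic. By \eqref{kernel} it implies $\|f\|_\infty\leq1$, so we have defined a proof system for nonnegativity.

Let $\Lambda=\lceil n^\beta\rceil$, and choose a large enough polynomial bound on lengths. With probability $1-o(1)$, the tensor $\widehat W$ has entries at most $n$ in absolute value and has a short proof. In that case $S_n$ contains all points of a fine rational grid of $M$ that lie within $1/(2\sqrt D)$ of $\Pi p_{\widehat W}/(4\Lambda)$. So $\conv S_n$ contains the ball of radius $1/(4\sqrt D)$ about this point. Since $\|\Pi p_W-\Pi p_{\widehat W}\|_2\leq n^{-3k}$, we obtain
\begin{equation}\label{half}
\Pr\big(\Pi p_W\in4\Lambda\conv S_n\big)\geq\tfrac12.
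\end{equation}

It remains to bound the density of the Gaussian vector $\Pi p_W$. Let $u\in M$, and write $u=p_A$ with $A$ a symmetric tensor. Let $Z=\int u(x)\,x^{\otimes2k}\,d\sigma$, and write $|\cdot|$ for the Euclidean norm of tensors. The variance of $\inprod{p_W}{u}=\inprod WZ$ is $|Z|^2$, and
\[
\|u\|_2^2=\inprod AZ\leq|A|\,|Z|.
\]
The part of degree $2k$ in the Hermite expansion of $u$ has squared norm $(2k)!\,|A|^2$. With $\tau$ as in \eqref{tau}, this gives
\[
\|u\|_2=\tau\|u\|_{L^2(\gamma)}\geq\tau|A|.
\]
Hence $|Z|\geq\tau\|u\|_2$. The covariance of $\Pi p_W$ is therefore at least $\tau^2I$, and its density is at most $(2\pi\tau^2)^{-D/2}$. Using \eqref{half} and $\Vol B_M\leq(2\pi e/D)^{D/2}$, we find
\[
4\Lambda\,\vr(\conv S_n)\geq2^{-1/D}\,\tau\sqrt{D/e}\geq c.
\]
Thus $\alpha_k\leq\beta$, and the proof is complete.
\end{proof}

\section{Remarks}\label{remarks}

The dependence on $m$ in Theorem \ref{sums} cannot be removed. By a theorem of Reznick \cite{reznick}, a positive form $F$ of degree $2k$ can be written as
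\[
F=\sum_j\left(\frac{\inprod{a_j}{x}^{\ell+k}}{|x|^{\ell}}\right)^2
\]
for every even $\ell\geq cn\max F/\min F$, the extrema being taken on the sphere. The set $(1-D^{-2})\widetilde C$ carries a proportion $1-o(1)$ of the volume of $\widetilde C$, and on it one can take $\ell=n^{O(1)}$ by \eqref{radius}. The numerators and denominators then have circuits of size $O(n)$ and polynomial formal degree. By Carath\'eodory's theorem, $\exp(O(n\log n))$ terms suffice. So for almost all nonnegative forms the least number of squares in Corollary \ref{h17}(b) is $\exp(n^{\Theta(1)})$. We have not determined the exponent.

Theorem \ref{sums} gives nothing once $P$ reaches $n^{2k-1}$. No argument using only the nonnegativity of the summands can go much further, since the cone of all nonnegative forms has pseudo-dimension $O(n^{2k})$ and represents everything with $m=1$. In particular, we prove no new degree bound for Hilbert's 17th problem when the number of squares is unrestricted.

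Corollary \ref{optimal} is conditional. Theorem \ref{proofs} identifies $\alpha_k$ but does not evaluate it, and we know only that $1/2\leq\alpha_k\leq k/2$. Short witnesses can outperform the known algorithms, as Feige, Kim and Ofek \cite{fko} showed for the unsatisfiability of random 3CNF formulas. A similar gain for Gaussian tensors would give short proofs for significantly more forms than sums of squares.

\end{document}
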